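\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pfa}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Stochastic Languages Are Not Closed under Complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complements of stochastic languages, the languages accepted by
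Probabilistic Finite Automata (PFA) with a strict cutpoint. The question of
whether this class is closed under complement goes back at least to Paz's
monograph of 1971. Our main result is that it is not. We give counterexamples over
a binary alphabet in which the PFA has commuting transition matrices ($9$ states),
is linearly ambiguous ($6$ states), or has rational transition matrices ($5$
states). Over four letters, $3$ states are enough. The cutpoints are rational and
all probabilities are computable. These results are sharp in three respects: the
complement is stochastic whenever the PFA is unary, is finitely ambiguous, or has
only algebraic initial and transition probabilities.
\end{abstract}

\maketitle

\section{Introduction}

A Probabilistic Finite Automaton (PFA) $\pfa$ assigns an acceptance probability
$\pfa(w)$ to each word $w$ over its alphabet. Rabin \cite{Ra63} obtained a
language from this function by fixing a \emph{cutpoint} $\lambda$ and keeping the
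words with $\pfa(w)>\lambda$. Such languages are called \emph{stochastic}. In this
classical definition the probabilities and the cutpoint are arbitrary real numbers
in $[0,1]$.

This article is about the \emph{complementation problem}: is the complement of a
stochastic language always stochastic? Exchanging final and non-final states gives
a PFA $\pfa'$ with $\pfa'(w)=1-\pfa(w)$, and the complement consists of the words
with $\pfa'(w)\geq1-\lambda$. This inequality is not strict. The problem is
therefore whether some other automaton can move all \emph{ties}, the words lying
exactly on the cutpoint, to the accepting side while keeping every other word on
its own side.

Most closure properties of stochastic languages were determined in the early years
of the subject. The class is not closed under concatenation, star or morphisms
\cite{Tu71}, nor under union or intersection \cite{Fl73,La74}. For complementation
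there are two classical positive results. Turakainen proved closure for PFA with
rational data \cite{Tu69b}, and Fliess proved it for a unary alphabet \cite{Fl73}.
The general question is recorded by Paz \cite{Paz} and appears again, four decades
later, among the open problems of Yakary{\i}lmaz and Say \cite{YS10}. We know of no
earlier solution.

Our starting point is the work of Bell and Semukhin \cite{BS23} on decision
problems for PFA of restricted \emph{ambiguity}, that is, with few accepting runs
on each word. They write the acceptance probability of a polynomially ambiguous
unary PFA as an exponential polynomial, reduce to the case of nonnegative real
eigenvalues, and show that a single dominant term then decides on which side of
the cutpoint all long words lie. They also build binary PFA with commuting matrices
from direct sums and Kronecker products of unipotent matrices. They do not consider
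closure properties, but both techniques turn out to apply to complementation.

We prove that the complement of the language of a PFA is:
\begin{itemize}
\item Not stochastic in general. This holds over a binary alphabet even if the
transition matrices commute, or the PFA is linearly ambiguous, or the transition
matrices are rational. It also holds for $3$-state PFA over four letters
[Theorem~\ref{thm:main}].
\item Always stochastic if the PFA is finitely ambiguous, whatever its real
probabilities are [Proposition~\ref{prop:positive}].
\end{itemize}
It follows that strict and nonstrict cutpoints define incomparable classes of
languages [Corollary~\ref{cor:incomparable}]. With a strict cutpoint, two-way PFA
\cite{Ka89} and real-time quantum finite automata of the Kondacs--Watrous or
general type \cite{YS11} accept exactly the stochastic languages. Our result thus
answers the complementation problem for these models too.

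The idea of the proof is as follows. Our automata have parameters which are
extremely well approximated by rationals. As a result there are two nearly parallel
directions in which a word can be pumped, one leading just above the cutpoint and
the other just below it. If an automaton for the complement had only positive real
eigenvalues, then one dominant term would govern both directions, and it could not
tell them apart. In \cite{BS23} the other eigenvalues are removed by passing to a
power of the transition matrix, which is possible because of polynomial ambiguity.
We have to defeat all automata, so we need a substitute. A pigeonhole argument over
many scales shows that each eigenvalue is either so nearly positive that we may
treat it as positive, or so far from positive that a short nonnegative combination
of shifts removes it. The latter step is a quantitative form of Poincar\'e's
observation that a real polynomial without positive roots has a nonzero multiple
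with nonnegative coefficients \cite{Po83}.

\section{Probabilistic Automata and Notation}

We let $\N=\{0,1,2,\ldots\}$. We write $x\cdot y$ for $\sum_s x_sy_s$, $\|x\|$ for
the Euclidean norm, $\one$ for an all-ones vector and $e_s$ for a standard basis
vector. The distance from $t\in\R$ to $2\pi\Z$ is denoted by $\ang{t}$. The length
of a word $w$ is $|w|$, and $|w|_a$ counts the occurrences of the letter $a$ in it.

A \emph{weighted automaton} of dimension $n$ over $\Sigma$ is a triple
$(u,\{A_\ell\mid\ell\in\Sigma\},v)$ with $u,v\in\R^n$ and
$A_\ell\in\R^{n\times n}$. It computes the function $f(w)=u^TA_wv$, where
$A_w=A_{\ell_1}\cdots A_{\ell_k}$ for $w=\ell_1\cdots\ell_k$. We call such
functions \emph{recognisable}. They include the functions $c^{|w|}$ and the
indicator functions of regular languages. Direct sums $\oplus$ and Kronecker
products $\otimes$ of matrices show that they are closed under linear combinations
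and products.

A PFA with $n$ states is a weighted automaton of dimension $n$ in which $u$ is a
probability distribution, every $A_\ell$ is row stochastic and $v\in\{0,1\}^n$. For
$\lambda\in[0,1]$ we put
\[
L_{>\lambda}(\pfa)=\{w\mid\pfa(w)>\lambda\},\qquad
L_{\geq\lambda}(\pfa)=\{w\mid\pfa(w)\geq\lambda\}.
\]
The languages $L_{>\lambda}(\pfa)$ are the \emph{stochastic} languages. A run is
\emph{accepting} if it has positive probability and ends in a final state. A PFA is
\emph{finitely ambiguous} if the number of accepting runs on $w$ is bounded by a
constant, and \emph{linearly ambiguous} if it is $O(|w|+1)$.

The next lemma is a version of Turakainen's construction \cite{Tu69a}. We prove it
in order to keep track of the properties that it preserves.

\begin{lem}\label{lem:tur}
Let $f$ be computed by a weighted automaton $(u,\{A_\ell\},v)$ of dimension $n$
with $v\neq0$. There are a PFA $\pfa$ with $n+1$ states and a rational
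$\epsilon>0$ such that
\[
\pfa(w)=\frac1{n+1}+\epsilon^{|w|+1}f(w)\qquad\text{for all }w.
\]
If the $A_\ell$ commute, so do the transition matrices of $\pfa$. If $v$ is
rational, then the transition matrices and the initial distribution of $\pfa$ are
images of the $A_\ell$ and of $u$, respectively, under rational affine maps.
\end{lem}

\begin{proof}
Let $\Omega=\one\one^T/(n+1)$. The matrix $I-\Omega$ is a projection of rank $n$,
so it factors over $\Q$ as $YX$, where $X$ is $n\times(n+1)$, $Y$ is
$(n+1)\times n$, $XY=I$, $X\one=0$ and $\one^TY=0$. We have $Xe_1\neq0$. Replacing
$(X,Y)$ by $(CX,YC^{-1})$ for an invertible $C$, rational if $v$ is, we may assume
that $Xe_1=v$.

Take the transition matrices $\Omega+\epsilon YA_\ell X$, the initial row vector
$\one^T/(n+1)+\epsilon u^TX$ and the final vector $e_1$. All row sums are $1$, and
for small $\epsilon$ the initial and transition probabilities are positive. The
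matrix of a word $w$ is $\Omega+\epsilon^{|w|}YA_wX$, which gives all the claims.
\end{proof}

Since $\pfa(w)-\lambda$ is recognisable, a language is stochastic if and only if it
equals $\{w\mid f(w)>0\}$ for a recognisable $f$.

\subsection{Tower Vectors}

The parameters of our automata are Liouville numbers of an extreme kind. Let
$E(t)=\exp(t^3)$ for $t\geq1$, and let $E_k$ be the $k$-fold iterate of $E$, with
$E_0(t)=t$.

\begin{defi}
A vector $\theta\in\R^n$ is a \emph{tower vector} if for every $\eta\in\Z^n$ there
is a sequence of triples $(p,q,\delta)\in\Z^n\times\N\times\R_{>0}$ along which
$q\to\infty$ and
\begin{equation}\label{eq:tower}
\theta=\frac pq+\delta\,(\eta+o(1)),\qquad
\delta E_k(q)\to0\ \text{ for every fixed }k.
\end{equation}
\end{defi}

So $\theta$ is very close to rational vectors, and we may prescribe the direction
of the error. A tower vector is nonzero, because $\theta=0$ in \eqref{eq:tower}
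would force $p=0$ eventually and then $\eta=0$. If $N$ is a positive integer bounded
by a polynomial in $q$, then eventually $N\leq E(q)$, and so
$NE_k(N)\leq E_{k+1}(q)^2\leq E_{k+2}(q)$. Hence
\begin{equation}\label{eq:small}
\delta\,N E_k(N)\to0\qquad\text{for every fixed }k.
\end{equation}

\begin{lem}\label{lem:exists}
For every $n\geq1$ there is a computable tower vector in $[-1,1]^n$.
\end{lem}

\begin{proof}
List the integer points of $[-1,1]^n$, then those of $[-2,2]^n$, and so on. This
gives a sequence $\eta_1,\eta_2,\ldots$ with $\eta_l\in[-l,l]^n$ in which every
element of $\Z^n$ occurs infinitely often. Let $q_1=10$, and obtain $q_{l+1}$ from
$q_l$ by applying the map $t\mapsto10^t$ exactly $2l$ times. Then $q_l$ divides
$q_{l+1}$, and $q_{l+1}\geq E_l(q_l)$ because $10^{10^t}\geq E(t)$. The vector
\[
\theta=\sum_{l\geq1}\frac{\eta_l}{q_l}
\]
is computable and lies in $[-1,1]^n$. Given $\eta$, let $l$ range over the indices
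with $\eta_{l+1}=\eta$. The first $l$ terms sum to $p/q_l$ for some $p\in\Z^n$, and
the terms after the $(l+1)$st sum to $o(1/q_{l+1})$. Thus \eqref{eq:tower} holds
with $q=q_l$ and $\delta=1/q_{l+1}$.
\end{proof}

\section{Arbitrary PFA}

In this section we identify a pattern of signs in whose presence no PFA can break a
tie. For a set $B\subseteq\R^m$ and $t>0$, we write $tB=\{tx\mid x\in B\}$.

\begin{defi}\label{def:unstable}
Let $H$ be a linear subspace of $\R^m$ that meets $\R_{>0}^m$. A function
$F:\N^m\to\R$ is \emph{unstable along $H$} if the following holds. For every open
ball $B\subseteq\R_{>0}^m$ with centre in $H$ and every integer $k\geq1$, there are
an integer $N\geq k$ and vectors $y,z\in\N^m\cap NB$ such that, with $J=E_k(N)$:
\begin{itemize}
\item[(U1)] both $y$ and $z$ are at distance at most $1/J$ from $H$;
\item[(U2)] for all integers $0\leq i,j\leq J$, not both zero,
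\[
F(iy+jz)>0\ \text{ if } i\geq j,\qquad F(iy+jz)<0\ \text{ if } j\geq3i.
\]
\end{itemize}
\end{defi}

Informally, every narrow cone around a positive direction of $H$ contains a long
two-dimensional progression on which $F$ changes sign.

\begin{thm}\label{thm:criterion}
Let $f:\Sigma^*\to\R$ and $w_1,\ldots,w_m\in\Sigma^*$. For $D\in\N$ define
\[
F_D(x)=f\bigl(w_1^{D+x_1}\cdots w_m^{D+x_m}\bigr),\qquad x\in\N^m.
\]
Suppose that, for every $D$, we have $F_D(0)=0$ and $F_D$ is unstable along some
subspace. Then $\{w\mid f(w)\geq0\}$ is not stochastic.
\end{thm}

The proof of Theorem~\ref{thm:criterion} rests on three lemmas. The first two carry
the exponential polynomial form and the dominant term argument of \cite{BS23} over
to several variables.

\begin{lem}\label{lem:exppoly}
Let $G$ be computed by a weighted automaton of dimension $D$, and let
$g(x)=G(w_1^{D+x_1}\cdots w_m^{D+x_m})$. There are a finite set $\I$, complex
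polynomials $P_\nu$ and vectors $\rho_\nu,\phi_\nu\in\R^m$ for $\nu\in\I$ such that
\begin{equation}\label{eq:exppoly}
g(x)=\sum_{\nu\in\I}\psi_\nu(x),\qquad
\psi_\nu(x)=P_\nu(x)\,e^{(\rho_\nu+\ii\phi_\nu)\cdot x},\qquad\text{for all }x\in\N^m.
\end{equation}
\end{lem}

\begin{proof}
Consider the Jordan normal form of $A_{w_s}$. Its nilpotent blocks vanish in the
$D$th power. The nonzero entries of the $(D+t)$th power of a block with eigenvalue
$\mu\neq0$ have the form $\binom{D+t}{r}\mu^{D+t-r}$, which is a polynomial in $t$
times $\mu^t$. Write each such $\mu$ as an exponential and multiply out the product
$u^TA_{w_1}^{D+x_1}\cdots A_{w_m}^{D+x_m}v$.
\end{proof}

We do not know in advance which terms of \eqref{eq:exppoly} will behave as if they
had positive bases, so we prepare for every possibility. For $S\subseteq\I$ define
\[
g_S(x)=\sum_{\nu\in S}\re\bigl(P_\nu(x)\bigr)\,e^{\rho_\nu\cdot x},\qquad x\in\R^m.
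\]

\begin{lem}\label{lem:dominant}
Let $H$ be a subspace of $\R^m$ that meets $\R_{>0}^m$. There are an open ball
$B\subseteq\R^m_{>0}$ with centre in $H$ and constants $C,t_0>0$ with the following
property. For each $S\subseteq\I$, either $g_S$ vanishes on $H$, or there is
$\sigma_S\in\{-1,1\}$ such that
\[
\sigma_S\,g_S(tx)\geq e^{-Ct}\qquad\text{for all }x\in B\cap H\text{ and }t\geq t_0.
\]
\end{lem}

\begin{proof}
Let $\Lambda$ be the set of orthogonal projections of the $\rho_\nu$ onto $H$.
Collecting terms gives
\[
g_S(x)=\sum_{\beta\in\Lambda}R_{S,\beta}(x)\,e^{\beta\cdot x}\qquad(x\in H),
\]
where the $R_{S,\beta}$ are real polynomial functions on $H$. Consider the
homogeneous parts of highest degree of all nonzero $R_{S,\beta}$, together with the
linear functions $(\beta-\beta')\cdot x$ for distinct $\beta,\beta'\in\Lambda$. These
are finitely many nonzero polynomial functions on $H$, and $H\cap\R_{>0}^m$ is a
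nonempty open subset of $H$. Choose a point of this subset at which none of them
vanishes. Let $B\subseteq\R^m_{>0}$ be a ball around it, so small that each of them
has constant sign and is bounded away from zero on $B\cap H$.

Suppose that $g_S$ does not vanish on $H$. Among the $\beta$ with
$R_{S,\beta}\neq0$, the same one maximises $\beta\cdot x$ for all $x\in B\cap H$,
and it does so by a fixed positive margin. Let $R$ be the highest homogeneous part
of this $R_{S,\beta}$, and let $d$ be its degree. As $t\to\infty$,
\[
g_S(tx)=t^d\,e^{t\,\beta\cdot x}\,\bigl(R(x)+o(1)\bigr)
\]
uniformly for $x\in B\cap H$. We take $\sigma_S$ to be the sign of $R$ on $B\cap H$.
There are finitely many $S$, so common values of $C$ and $t_0$ exist.
\end{proof}

The third lemma removes an oscillating term. Its coefficients are nonnegative, so it
does this without losing information about signs. For $h\in\N^m$, let $\tau_h$ be
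the shift operator $(\tau_h\psi)(x)=\psi(x+h)$.

\begin{lem}\label{lem:filter}
Let $\psi(x)=P(x)e^{(\rho+\ii\phi)\cdot x}$ with $\deg P\leq d$. Let $h\in\N^m$ and
$M\geq1$ satisfy $\ang{\phi\cdot h}\geq1/M$. Then there is a polynomial $Q$ with
nonnegative real coefficients such that $Q(\tau_h)\psi=0$ and
\[
Q(0)=1,\qquad\deg Q\leq6(d+1)M,\qquad
Q(1)\leq\bigl(2e^{3M|\rho\cdot h|}\bigr)^{2(d+1)}.
\]
\end{lem}

\begin{proof}
Let $n=\lceil\pi/(2\ang{\phi\cdot h})\rceil$. Then $1\leq n\leq3M$ and
$n\ang{\phi\cdot h}\in[\pi/2,3\pi/2]$. Therefore
$\zeta=e^{-n(\rho+\ii\phi)\cdot h}$ has $\re\zeta\leq0$, and
\[
Q(X)=\bigl((1-\zeta X^n)(1-\bar\zeta X^n)\bigr)^{d+1}
=\bigl(1-2\re(\zeta)X^n+|\zeta|^2X^{2n}\bigr)^{d+1}
\]
has nonnegative coefficients and satisfies the three displayed conditions. The
operator $1-\zeta\tau_h^n$ sends $\psi$ to
$(P(x)-P(x+nh))e^{(\rho+\ii\phi)\cdot x}$. It lowers the degree of the polynomial
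factor, so its $(d+1)$st power sends $\psi$ to zero.
\end{proof}

We can now combine the three lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $\{w\mid f(w)\geq0\}=\{w\mid G(w)>0\}$, where $G$ is computed by a
weighted automaton of dimension $D$. Let $F=F_D$ be unstable along $H$, and let $g$
be as in Lemma~\ref{lem:exppoly}. Then
\begin{equation}\label{eq:signs}
g(0)>0,\qquad g(x)\geq0\ \text{ if }F(x)>0,\qquad g(x)\leq0\ \text{ if }F(x)<0.
\end{equation}
Let $d$ bound the degrees of the $P_\nu$. Take $B$, $C$ and $t_0$ from
Lemma~\ref{lem:dominant}. Let $k\geq\max\{2|\I|+1,t_0\}$ be a large integer, and
take $N$, $y$, $z$ and $J=E_k(N)$ from Definition~\ref{def:unstable}. The constants
implied by $O(\cdot)$ below depend on \eqref{eq:exppoly}, $B$ and $C$, but not on
$k$, $N$, $y$ or $z$.

\medskip\noindent\textbf{Choosing a scale.}
Consider the $2|\I|$ numbers $\ang{\phi_\nu\cdot y}$ and $\ang{\phi_\nu\cdot(y+z)}$.
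The $2|\I|+1$ intervals
\[
\bigl[\,1/E_{l+1}(N),\ 1/E_l(N)\,\bigr),\qquad0\leq l\leq2|\I|,
\]
are disjoint, so one of them contains none of these numbers. Put $M=E_l(N)$ for such
an $l$. Then $k\leq N\leq M$ and $e^{M^3}\leq J$, and each of the numbers is either
at least $1/M$ or less than $e^{-M^3}$. Let $S$ be the set of $\nu$ for which both
numbers are less than $e^{-M^3}$.

\medskip\noindent\textbf{Removing the terms outside $S$.}
For each $\nu\notin S$, Lemma~\ref{lem:filter} applies to $\psi_\nu$ with $h=y$ or
with $h=y+z$. Let $\Phi$ be the product of the resulting operators, which is the
identity if $S=\I$. Shifts commute, so $\Phi\psi_\nu=0$ for all $\nu\notin S$. Expand
the product as a finite sum $\Phi=\sum_hc_h\tau_h$, and put
$T=\lceil6(d+1)|\I|M\rceil=O(M)$. Every $h$ in this sum is a sum of at most $T$
copies of $y$ and $y+z$. Since $y$ and $z$ have positive coordinates of size $O(M)$,
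we obtain
\begin{equation}\label{eq:filter}
h=iy+jz\ \text{ with }\ 0\leq j\leq i\leq T,\qquad
c_h\geq0,\qquad c_0=1,\qquad\sum_hc_h\leq e^{O(M^2)}.
\end{equation}

We evaluate $\Phi g$ at the three points $x_0\in\{0,\,y,\,3Tz\}$. Each $x_0+h$ has
the form $iy+jz$ with $0\leq i,j\leq4T$, and $4T\leq J$ when $k$ is large. We have
$i\geq j$ for the first two choices of $x_0$, and $j\geq3T\geq3i$ for the third. So
(U2), \eqref{eq:signs} and \eqref{eq:filter} give
\begin{equation}\label{eq:three}
(\Phi g)(0)\geq g(0),\qquad(\Phi g)(y)\geq0,\qquad(\Phi g)(3Tz)\leq0.
\end{equation}

\medskip\noindent\textbf{Approximating the terms in $S$.}
Let $\pr$ be the orthogonal projection onto $H$, and let $x=iy+jz$ with
$0\leq i,j\leq4T$. For $\nu\in S$ we have $\ang{\phi_\nu\cdot z}<2e^{-M^3}$.
Together with (U1), this shows that
\[
\|x\|=O(M^2),\qquad\|x-\pr x\|\leq8Te^{-M^3},\qquad
\ang{\phi_\nu\cdot x}\leq12Te^{-M^3}\quad(\nu\in S).
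\]
On a ball of radius $O(M^2)$ around the origin, $P_\nu(x)e^{\rho_\nu\cdot x}$ and its
gradient are bounded by $e^{O(M^2)}$. Replacing first $e^{\ii\phi_\nu\cdot x}$ by $1$
and then $x$ by $\pr x$, we get
\[
\Bigl|\re\sum_{\nu\in S}\psi_\nu(x)-g_S(\pr x)\Bigr|\leq e^{O(M^2)-M^3}.
\]
The function $g$ and the coefficients $c_h$ are real, so
$\Phi g=\Phi\bigl(\re\sum_{\nu\in S}\psi_\nu\bigr)$. By \eqref{eq:filter}, for large
$k$ and each $x_0\in\{0,y,3Tz\}$,
\begin{equation}\label{eq:approx}
\Bigl|(\Phi g)(x_0)-\sum_hc_h\,g_S\bigl(\pr(x_0+h)\bigr)\Bigr|\leq e^{-M^3/2}.
\end{equation}

\medskip\noindent\textbf{Comparing signs.}
If $g_S$ vanishes on $H$, then \eqref{eq:three} and \eqref{eq:approx} give
$g(0)\leq e^{-M^3/2}$. This is false for large $k$, since $M\geq k$ and $g(0)$ is a
fixed positive number.

Otherwise, let $x_0\in\{y,3Tz\}$. The ball $B$ is convex and its centre is in $H$, so
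$\pr(iy+jz)$ lies in $(i+j)N\,(B\cap H)$ whenever $i,j\in\N$ are not both zero. By
Lemma~\ref{lem:dominant}, all the numbers $g_S(\pr(x_0+h))$ have sign $\sigma_S$, and
the one with $h=0$ has absolute value at least $e^{-3CTN}\geq e^{-O(M^2)}$. Since
$c_0=1$, inequality \eqref{eq:approx} gives
\[
\sigma_S\,(\Phi g)(x_0)\geq e^{-O(M^2)}-e^{-M^3/2}>0
\]
for large $k$. Thus $(\Phi g)(y)$ and $(\Phi g)(3Tz)$ are both positive or both
negative, which contradicts \eqref{eq:three}.
\end{proof}

\section{Binary PFA}

We now construct automata to which Theorem~\ref{thm:criterion} applies. There are two
unstable functions behind them, one built from rotations and one linear.

\begin{thm}\label{thm:main}
The class of stochastic languages is not closed under complement. In each of the
following classes there is a PFA $\pfa$ with computable probabilities, and a rational
cutpoint $\lambda$, such that the complement of $L_{>\lambda}(\pfa)$ is not
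stochastic:
\begin{enumerate}
\item binary PFA with $9$ states and commuting transition matrices;
\item binary PFA with $6$ states that are linearly ambiguous;
\item binary PFA with $5$ states and rational transition matrices;
\item PFA over four letters with $3$ states and commuting transition matrices.
\end{enumerate}
\end{thm}

\begin{proof}
In each case we give a function $f$ that satisfies the hypotheses of
Theorem~\ref{thm:criterion}, and a PFA with $L_{>\lambda}(\pfa)=\{w\mid f(w)<0\}$.

\medskip\noindent\textbf{Commuting matrices.}
Let $\theta\in\R^2$ be a tower vector from Lemma~\ref{lem:exists}. For
$w\in\{a,b\}^*$ put
\[
f(w)=|w|_a\sin(2\pi\theta_1n)+|w|_b\sin(2\pi\theta_2n),
\qquad\text{where }n=|w|_a-|w|_b.
\]
As in \cite{BS23}, we obtain the polynomial factors from Kronecker products with a
unipotent matrix. Let
\[
U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
R_s=\begin{pmatrix}\cos2\pi\theta_s&\sin2\pi\theta_s\\
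-\sin2\pi\theta_s&\cos2\pi\theta_s\end{pmatrix}\quad(s=1,2),
\]
\[
A_a=(U\otimes R_1)\oplus(I_2\otimes R_2),\qquad
A_b=(I_2\otimes R_1^{-1})\oplus(U\otimes R_2^{-1}).
\]
These $8\times8$ matrices commute, and
$A_w=(U^{|w|_a}\otimes R_1^n)\oplus(U^{|w|_b}\otimes R_2^n)$. Hence
$f(w)=(e_1+e_5)^TA_w(e_4+e_8)$. Lemma~\ref{lem:tur}, applied to $-f$, gives a
$9$-state PFA with commuting matrices and $L_{>1/9}(\pfa)=\{w\mid f(w)<0\}$.

Take $w_1=a$ and $w_2=b$, and fix $D$. Then
\[
F_D(x)=\sum_{s=1}^2(D+x_s)\sin\bigl(2\pi\theta_s(x_1-x_2)\bigr),
\]
so $F_D(0)=0$. We show that $F_D$ is unstable along $H=\R^2$, for which (U1) is
trivial. Let $B$ and $k$ be given. Choose linearly independent rational points
$\xi,\xi'\in B$ such that $\xi_1-\xi_2$ and $\xi'_1-\xi'_2$ have the same sign
$\sigma\in\{-1,1\}$. Let $r$ be a common denominator of their coordinates. By
independence there are $\eta\in\Z^2$ and $\gamma>0$ with
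\[
\sigma\,\eta\cdot\xi=2\gamma,\qquad\sigma\,\eta\cdot\xi'=-\gamma.
\]
Let $(p,q,\delta)$ run through the sequence \eqref{eq:tower} for this $\eta$, and put
$N=rq$, $y=N\xi$, $z=N\xi'$ and $J=E_k(N)$.

Let $x=iy+jz$, where $0\leq i,j\leq J$ are not both zero. Then $n=x_1-x_2$ is a
nonzero multiple of $q$ with sign $\sigma$, and $|n|\delta=O(JN\delta)\to0$ by
\eqref{eq:small}. Since $np/q$ is an integer vector,
\[
\sin(2\pi\theta_sn)=2\pi n\delta\,(\eta_s+o(1)).
\]
As $D$ is fixed and $N\to\infty$, it follows that
\[
F_D(x)=2\pi|n|\delta N\,\bigl(\gamma(2i-j)+(i+j)\,o(1)\bigr),
\]
where the $o(1)$ terms are uniform in $i$ and $j$. If $i\geq j$ then
$2i-j\geq(i+j)/2$, and if $j\geq3i$ then $2i-j\leq-(i+j)/4$. So (U2) holds, and
$N\geq k$, far enough along the sequence. This proves (1).

\medskip\noindent\textbf{An unstable linear form.}
The other three cases share one function. Let
$\alpha=(\alpha_1,\alpha_2,\alpha_3)\in[-1,1]^3$ be a tower vector from
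Lemma~\ref{lem:exists}, and put
\[
W=\begin{pmatrix}1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix},
\qquad\omega=W^T\alpha,\qquad F(x)=\omega\cdot x=\alpha\cdot Wx.
\]
The matrix $W$ has rank $3$ and kernel $\R\one$. So $\omega\neq0$, and
$H=\omega^\perp$ is a three-dimensional subspace of $\R^4$ containing $\one$. We claim
that $F$ is unstable along $H$.

Let $B$ and $k$ be given. Choose $\xi,\xi'\in B\cap H$ such that $\one,\xi,\xi'$ are
linearly independent. Then $W\xi$ and $W\xi'$ are linearly independent. The vectors
$\eta\in\R^3$ for which $\gamma=\eta\cdot W\xi$ and $\gamma'=-\eta\cdot W\xi'$ satisfy
\[
0<\gamma'<\gamma<3\gamma'
\]
therefore form a nonempty open cone. Fix an integer vector $\eta$ in this cone, and
let $(p,q,\delta)$ run through the sequence \eqref{eq:tower} for $\alpha$ and $\eta$.
The integer vector $\beta=W^Tp$ satisfies $\beta/q\to\omega$. With floors taken
coordinatewise, put
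\[
N=q\|\beta\|^2,\qquad
y=\|\beta\|^2\lfloor q\xi\rfloor-(\beta\cdot\lfloor q\xi\rfloor)\beta,\qquad
z=\|\beta\|^2\lfloor q\xi'\rfloor-(\beta\cdot\lfloor q\xi'\rfloor)\beta.
\]
Then $N\to\infty$, $N=O(q^3)$ and $y,z\in\Z^4$. The vector $y/N$ is the orthogonal
projection of $\lfloor q\xi\rfloor/q$ onto $\beta^\perp$, so $y/N\to\xi$. Likewise
$z/N\to\xi'$. Hence eventually $y,z\in\N^4\cap NB$. Moreover
$p\cdot Wy=\beta\cdot y=0$ and $p\cdot Wz=0$, so \eqref{eq:tower} gives
\[
\omega\cdot y=\delta N(\gamma+o(1)),\qquad\omega\cdot z=-\delta N(\gamma'+o(1)).
\]
The distances from $y$ and $z$ to $H$ are thus $O(\delta N)$, and (U1) follows from
\eqref{eq:small}. Eventually $0<-F(z)<F(y)<-3F(z)$, which gives (U2) by linearity. The
claim is proved.

To read this form from binary words, let $\Delta(w)\in\Z^3$ be the vector whose $s$th
coordinate is the number of $a$'s minus the number of $b$'s at the positions of $w$
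congruent to $s$ modulo $3$, the first position being $1$. Define
\[
f(w)=\alpha\cdot\Delta(w),\qquad
w_1=aaa,\quad w_2=abb,\quad w_3=bab,\quad w_4=bba.
\]
The vectors $\Delta(w_1),\ldots,\Delta(w_4)$ are the columns of $W$, and $\Delta$ is
additive on words of length divisible by $3$. So
$F_D(x)=\alpha\cdot W(D\one+x)=F(x)$ for every $D$. By Theorem~\ref{thm:criterion},
the language $\{w\mid f(w)\geq0\}$ is not stochastic.

\medskip\noindent\textbf{Linear ambiguity.}
Take states $1,2,3,4,\top,\bot$, of which $1,2,3$ and $\top$ are final, and $\top$ and
$\bot$ are absorbing. Start in states $1$ and $4$ with probability $\frac12$ each.
From $s\in\{1,2,3\}$, move to the next state of the cycle $1\to2\to3\to1$ with
probability $e^{-\alpha_s}/3$ on $a$ and $e^{\alpha_s}/3$ on $b$, and otherwise move to
$\bot$. These numbers are less than $1$ because $|\alpha_s|\leq1$. From state $4$, on
either letter, stay with probability $\frac13$ and otherwise move to $\top$. A word $w$
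has exactly $|w|+1$ accepting runs, and
\[
\pfa(w)=\tfrac12\,3^{-|w|}e^{-f(w)}+\tfrac12\bigl(1-3^{-|w|}\bigr).
\]
This exceeds $\frac12$ exactly when $f(w)<0$, which proves (2).

\medskip\noindent\textbf{Rational matrices.}
Let $A_a$ and $A_b$ be the integer matrices that act on row vectors by
\[
(t_1,t_2,t_3,t_4)A_a=(t_2,t_3,t_1,t_4-t_1),\qquad
(t_1,t_2,t_3,t_4)A_b=(t_2,t_3,t_1,t_4+t_1).
\]
Then $(\alpha_1,\alpha_2,\alpha_3,0)A_we_4=-f(w)$. Lemma~\ref{lem:tur} gives a
$5$-state PFA with rational transition matrices and
$L_{>1/5}(\pfa)=\{w\mid f(w)<0\}$, which proves (3).

\medskip\noindent\textbf{Three states.}
Finally, let $w_1,\ldots,w_4$ be four distinct letters and put
$f(w)=\sum_s\omega_s|w|_{w_s}$. Again $F_D=F$ for every $D$. The function $1-e^{f(w)}$
is computed by the matrices $\mathrm{diag}(1,e^{\omega_s})$ with $u=(1,-1)^T$ and
$v=\one$, and it is positive exactly when $f(w)<0$. Lemma~\ref{lem:tur} gives (4), with
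cutpoint $\frac13$.
\end{proof}

\begin{cor}\label{cor:incomparable}
Over any alphabet with at least two letters, neither of the classes
$\{L_{>\lambda}(\pfa)\}$ and $\{L_{\geq\lambda}(\pfa)\}$ contains the other.
\end{cor}

\begin{proof}
Exchanging final and non-final states shows that each class consists of the complements
of the members of the other. If one contained the other, taking complements would make
them equal, and hence closed under complement. This contradicts
Theorem~\ref{thm:main}, whose binary examples extend to larger alphabets by letting the
extra letters act as the identity.
\end{proof}

\section{Restricted PFA}

The next result shows that in Theorem~\ref{thm:main} the binary alphabet cannot be made
unary, linear ambiguity cannot be made finite, and the initial distribution in (3)
cannot be made algebraic. The unary case is due to Fliess \cite{Fl73}, and the algebraic
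case is a routine extension of Turakainen's rational case \cite{Tu69b}. We include their
short proofs next to the one for finite ambiguity.

\begin{prop}\label{prop:positive}
Let $\pfa$ be a PFA that is unary, or is finitely ambiguous, or has algebraic initial and
transition probabilities. Then the complement of $L_{>\lambda}(\pfa)$ is stochastic for
every $\lambda\in[0,1]$.
\end{prop}

\begin{proof}
There are two situations in which ties can be broken. First, suppose that
$\{w\mid\pfa(w)=\lambda\}$ is regular, with indicator function $\chi$. Then the complement
is the set where $\lambda-\pfa(w)+\chi(w)>0$. Second, suppose that for some $\epsilon>0$
\begin{equation}\label{eq:gap}
\pfa(w)>\lambda\quad\Longrightarrow\quad\pfa(w)\geq\lambda+\epsilon^{|w|+1}.
\end{equation}
Then the complement is the set where $\lambda+\epsilon^{|w|+1}-\pfa(w)>0$. The same device
is used in \cite{GO10,BS23} to pass from nonstrict to strict emptiness. In both situations
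the function in question is recognisable, so the complement is stochastic.

\medskip\noindent\textbf{Unary alphabet.}
The numbers $\pfa(a^n)-\lambda$ form a real linear recurrence sequence. By the
Skolem--Mahler--Lech theorem \cite{Le53}, its zero set is the union of a finite set and
finitely many arithmetic progressions. So the set of ties is regular.

\medskip\noindent\textbf{Finite ambiguity.}
Suppose that every word has at most $K$ accepting runs. Let $\Pi$ consist of $0$ and all
finite products of initial and transition probabilities of $\pfa$. For each $t>0$, only
finitely many elements of $\Pi$ exceed $t$. We claim that there is $\kappa\in(0,1]$ such
that, whenever $t_1,\ldots,t_K\in\Pi$ have sum greater than $\lambda$, the excess
$\sum_st_s-\lambda$ is at least $\kappa$ times the least nonzero $t_s$.

If not, take a sequence of such tuples along which the ratio of the excess to the least
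nonzero coordinate tends to $0$. The excess then tends to $0$ as well. Pass to a
subsequence on which each coordinate is constant or tends to $0$. The constant coordinates
must add up to $\lambda$, so the excess is the sum of the remaining coordinates. Being
positive, it is at least the least nonzero coordinate, a contradiction.

Let $\mu$ be the least nonzero initial or transition probability. Every accepting run on $w$
has probability at least $\mu^{|w|+1}$, so \eqref{eq:gap} holds with $\epsilon=\kappa\mu$.

\medskip\noindent\textbf{Algebraic probabilities.}
If $\lambda$ is transcendental, there are no ties. Otherwise $\lambda$ and the
probabilities generate a number field, say of degree $r$. There are positive integers $d$
and $C$ such that $d^{|w|+1}(\pfa(w)-\lambda)$ is an algebraic integer whose images under
the $r$ embeddings of this field have absolute value at most $C^{|w|+1}$. If it is nonzero,
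the product of these images has absolute value at least $1$. So \eqref{eq:gap} holds with
$\epsilon=1/(dC^{r-1})$.
\end{proof}

\section{Conclusion}

We have shown that the complement of a stochastic language need not be stochastic. The
failure appears as soon as we pass from one letter to two, from finite to linear ambiguity,
or from an algebraic to a real initial distribution. A related question from
\cite{Paz,YS10} is not answered here: is every language of the form
$\{w\mid\pfa(w)=\lambda\}$ stochastic? Our argument needs the words on the two sides of the
cutpoint to be classified differently, so it does not apply to these languages. We also do
not know whether there is a counterexample with two states, or one whose probabilities
generate a field of transcendence degree one.

\end{document}
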